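# The Exact Loop Order of Effective Neutrino Mass Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the loop order at which a gauge invariant $\Delta{\rm L}=2$ operator built from Standard Model fermion and Higgs fields first generates a Majorana neutrino mass. The answer is one counting formula, with no restriction on the dimension of the operator. It is a lower bound for any number of generations. It is exact when the number of generations is at least half the number of fermion fields, as we prove by exhibiting a nonzero leading logarithm. For three generations this settles every operator with up to six fermions and any number of Higgs fields. These include the sixty operators of Babu and Leung, whose orders range from zero to five. The lower bound extends to operators with derivatives and field strengths.

## I. Introduction

Oscillation experiments show that neutrinos have mass. If the masses are of Majorana type and come from heavy new physics, they are described at low energies by operators that violate lepton number by two units. The simplest is the Weinberg operator [1]. Babu and Leung [2] listed the operators without derivatives through dimension 11. They sorted them into tree-level, one-loop and two-loop classes according to whether they contain two, four or six fermions.

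Later work showed that the number of fermions does not fix the loop order. De Gouvêa and Jenkins [3] closed each operator into self-energy diagrams and estimated their size. They observed that some closures need a $W$ exchange, and that others vanish by symmetric integration unless a gauge boson is added. Angel, Rodd and Volkas [4] gave lower limits on the loop order, and disputed the second observation. Gargalionis and Volkas [5] enlarged the list and automated the closures and their ultraviolet completions. Completions at dimension 9 have recently been sorted by loop order in Ref. [6], and the one-loop mixing into the neutrino mass is known at dimension 7 [7].

These studies treat finite lists of operators. Moreover, drawing a closure does not show that it has the fewest possible loops, or that it survives the sum over diagrams and isospin components. To our knowledge, no general formula with both properties has been established.

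We give such a formula here. The ways of closing an operator are those of Refs. [2–5], and the vanishing loops noticed in Ref. [3] are the simplest case of the parity rule used below. What is new is the formula for arbitrary dimension, the proof that no diagram does better, and the proof that the mass does not cancel.

Sec. II states the result and applies it to the operators of Ref. [2]. Sec. III contains the derivation. Sec. IV treats neutrinoless double beta ($\beta\beta0\nu$) decay operators, and Sec. V concludes.

## II. Classification of $\Delta{\rm L}=2$ operators by loop order

We use the notation of Ref. [2]. The fields $L=(\nu,e)$, $Q=(u,d)$, $e^c$, $u^c$ and $d^c$ carry an undotted spinor index. Their conjugates are barred and carry a dotted index.

An *operator* ${\cal O}$ is a product of $n$ fermion fields and any number of factors $H$ and $\bar H$, with $\Delta{\rm L}=2$, $\Delta{\rm B}=0$ and a specified $SU(2)_L$ contraction. As in Ref. [2], it stands for all of its Lorentz contractions, color contractions and generation assignments.

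The induced mass is the one-particle irreducible $\nu\nu$ amplitude at zero momentum, with one insertion of ${\cal O}$ and any number of Standard Model vertices. We regularize it in $D=4-2\varepsilon$ dimensions. The *loop order* $\ell({\cal O})$ is the lowest order at which this amplitude, for some contraction and generation assignment, is not identically zero as a function of the Standard Model parameters. At that order it is the leading term of the pole mass, and so is gauge independent.

We work in the unitary gauge, $H=(0,v+h/\sqrt2)$. Then ${\cal O}$ is a power of $v+h/\sqrt2$ times a sum of fermion monomials, which we call its *components*.

Add to a component two symbols $\chi$ for the external neutrinos, and count each as an undotted antineutrino. A *pairing* groups the resulting $n+2$ fields into $n/2+1$ *lines*. Each line consists of a quark and an antiquark, or a lepton and an antilepton. A line is *odd* if it contains exactly one barred field, and *even* otherwise. Up to conjugation, the possible lines are:

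| | even | odd |
|---|---|---|
| neutral | $ee^c,\ uu^c,\ dd^c,\ \nu\chi$ | $\nu\bar\nu,\ e\bar e,\ u\bar u,\ d\bar d,\ e^c\bar{e^c},\ u^c\bar{u^c},\ d^c\bar{d^c}$ |
| charged | $ud^c,\ \bar{u^c}\bar d,\ \bar{e^c}\bar\nu,\ e\chi$ | $u\bar d,\ \bar{u^c}d^c,\ e\bar\nu,\ \bar{e^c}\chi$ |

A pairing defines three integers:

- $w$ is the number of lines of charge $+1$, which equals the number of charge $-1$.
- $z$ is the number of odd neutral lines.
- $\delta$ is the absolute difference between the numbers of odd lines of charge $+1$ and of charge $-1$.

Lorentz invariance makes $z+\delta$ even. We set

$$r=w+\frac{z+\delta}{2}. \tag{1}$$

**Result.** *With the minimum taken over all components and pairings,*

$$\ell({\cal O})=\frac n2-1+\min r \tag{2}$$

*whenever there are at least $n/2$ generations. The mass at this order contains a nonzero, scheme independent term of degree $\ell$ in the logarithms of the Standard Model masses. For any number of generations, and for every contraction and generation assignment, the right-hand side of Eq. (2) is a lower bound.*

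Several remarks are in order.

1. The term $n/2-1$ is the count of Ref. [2]. Each pair of oppositely charged lines costs one more loop, and so does each pair of leftover odd objects. The excess is unbounded. For example, $LLHH(d^c\bar{d^c})^{2k}$ needs $3k$ loops rather than $2k$.

2. With three generations, Eq. (2) holds for $n\le6$ at every dimension. The proof also covers all eight-fermion operators with four or six quark fields. For a general operator with $n\ge8$ and three generations, we claim only the lower bound.

3. The lowest order need not be numerically dominant, since it may involve small Yukawa couplings.

4. Eq. (2) concerns the local operator. A heavy propagator in an ultraviolet completion also generates operators with derivatives, which can turn odd lines into even ones (Sec. III E). This explains the disagreement between Refs. [3] and [4]. The extra loop of Ref. [3] is required for the local operator, while the argument of Ref. [4] uses the momentum dependence of an additional propagator.

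We now apply Eq. (2) to the list of Ref. [2]. Letters label the $SU(2)_L$ contractions in the order given there, and a number without a letter refers to all of them. Components are read off from $L^iH^j\epsilon_{ij}\to\nu$, $Q^iH^j\epsilon_{ij}\to u$, $L^i\bar H_i\to e$, $\bar Q_iH^i\to\bar d$, and so on.

(i) The Weinberg operator ${\cal O}_1$ has $\ell=0$.

(ii) With four fermions, ${\cal O}_2$, ${\cal O}_{3b}$ and ${\cal O}_{4a}$ have $\ell=1$. The operators ${\cal O}_{3a}$, ${\cal O}_{4b}$ and ${\cal O}_5$–${\cal O}_8$ have $w=1$ and $\ell=2$.

(iii) With six fermions, four values occur:

| $\ell$ | best $(w,z,\delta)$ | operators |
|---|---|---|
| 2 | $(0,0,0)$ | 9, 10, 11b, 12a, 13, 14b, 21–23, 25, 26b, 27b, 29a, 30b, 31 |
| 3 | $(1,0,0)$ or $(0,2,0)$ | 11a, 12b, 14a, 15, 16, 19, 20, 24, 26a, 27a, 28, 29b, 30a, 32, 33, 39–42, 43b, 43c, 44–46, 47 (except f, h), 48, 49, 51, 54b–d, 55, 57 |
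| 4 | $(1,1,1)$ or $(2,0,0)$ | 17, 18, 34, 35, 37, 43a, 47f, 47h, 50, 52, 54a, 56, 58–60 |
| 5 | $(2,0,2)$ | 36, 38, 53 |

For example, ${\cal O}_{36}$ has only the pairing $(\bar{e^c}\chi)^2(ud^c)^2$. Its negative lines are odd and its positive lines are even, so $\delta=2$ and $\ell=5$. The similar operator ${\cal O}_{37}$ admits $(\bar{e^c}\chi)^2(u\bar d)(\bar{u^c}d^c)$, with $\delta=0$ and $\ell=4$.

Many entries were anticipated by the estimates of Refs. [3–5], and all of them respect the lower limits of Ref. [4].

## III. Derivation of the loop order

### A. The lower bound

The Standard Model conserves baryon and lepton number. The open fermion lines of any diagram therefore define a pairing of one component.

Remove the operator vertex. The diagram falls into connected pieces, which we call *clusters*. A neutrino that runs directly from the vertex to an external leg counts as a cluster. A cluster attached by $k$ legs contributes at least $k-1$ loops. If $K$ clusters contain open fermion lines, the number of loops is at least $n-K$. Equality requires that no $h$ leg leave the vertex and that every cluster be a tree.

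Different clusters share no loop momentum, and each carries zero total momentum. After integration, each cluster is thus a Lorentz invariant tensor in its spinor indices. It vanishes unless it is electrically neutral and has an even number of dotted indices. Subtractions can be made cluster by cluster and preserve both properties.

Let a nonvanishing cluster $c$ contain $N_c$ lines, of which $t_c$ are even and neutral. Define $w_c$, $z_c$ and $\delta_c$ as before. Then $z_c+\delta_c$ is even, $\delta_c\le w_c$, and $N_c=t_c+z_c+2w_c$. Hence

$$N_c-1=w_c+\frac{z_c+\delta_c}{2}+\left[t_c+(w_c-\delta_c)+\frac{z_c+\delta_c}{2}-1\right]. \tag{3}$$

The first three terms in the bracket are non-negative integers, and they are not all zero. The bracket is therefore non-negative. Summing over clusters and using $\sum_c\delta_c\ge\delta$ gives $n/2+1-K\ge r$, that is,

$$n-K\ \ge\ \frac n2-1+r .$$

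This proves the lower bound.

Equality requires every bracket to vanish. Call two oppositely charged lines *matched* if their parities agree, and *mismatched* otherwise. Each cluster is then one of the following:

- (a) an even neutral line;
- (b) a matched pair;
- (c) two odd objects, each being an odd neutral line or a mismatched pair.

There are exactly $r-w$ clusters of type (c).

### B. Choice of generations

It remains to show that the diagrams saturating the bound do not cancel. Among all components and pairings with the smallest $r$, choose one with the smallest $w$. We call it the *reference pairing*. From now on $r$, $w$, $z$ and $\delta$ denote its values.

Suppose a pairing contains two oppositely charged quark lines, or two oppositely charged lepton lines. Exchanging their ends gives two neutral lines and lowers $w$ by one. If the lines were matched, $\delta$ is unchanged and $z$ grows by 0 or 2. If they were mismatched, $\delta$ changes by one and $z$ grows by one. In neither case does $r$ increase. Minimality therefore implies:

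**(P)** *Any pairing, of any component, with the reference values of $r$ and $w$ has $w$ charged quark lines of one sign and $w$ charged lepton lines of the opposite sign.*

Group the charged reference lines into quark–lepton pairs $k=1,\dots,w$, with exactly $\delta$ of them mismatched. Denote the charged fermions of pair $k$ by $u_k$, $d_k$ and $e_k$.

Give each line its own generation and contract color along each quark line. Switch off the strong coupling and quark mixing. Every diagram must then join the fields as in the reference pairing, although other components of ${\cal O}$ can still contribute. We make two modifications.

- Two lines $\nu\chi$ share one generation. Their two Wick contractions add.
- If pair 1 consists of a $Q\bar Q$ line and an $L\bar L$ line, we put the two ends of its quark line in different generations, which mix by a generic angle. The up-type end is $u_1$, and one of the down-type mass eigenstates is $d_1$.

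At most $n/2$ generations are needed. If all $n/2+1$ lines are lepton lines, then $w=0$ and two of them are $\nu\chi$. There are at most $n/2-1$ quark lines, and at most $n/2-2$ when the second modification applies.

### C. Isolating one set of diagrams

We use the large mass expansion [8]. A dimensionally regularized Euclidean integral with widely separated masses has an asymptotic expansion obtained as follows. One assigns the loop momenta to the mass scales in all possible ways, expands the integrand in the smaller quantities, and drops scaleless integrals. A term with $k_m$ loops at scale $m$ is an integer-power monomial in the masses times $\prod_m m^{-2\varepsilon k_m}$. Terms with different exponents cannot cancel, so it suffices to find one nonzero coefficient.

Treat $v$ and all masses as independent parameters. The diagrams are analytic in the boson masses, so we may continue them to $M_Z<M_W$. We take

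$$M_Z\ll\{m_f,m_{u_k}\}\ll m_{d_1}\ll m_{e_1}\ll\cdots\ll m_{d_w}\ll m_{e_w}\ll M_W\ll\{m'\}\ll m_h . \tag{4}$$

Here $m_f$ are the masses of the massive neutral reference lines. The masses $m'$ belong to the isospin partners of those neutral reference lines that are made of $u$, $d$ or $\nu$. They also include the two unused quarks of the second modification. Masses within braces are widely separated, in any order.

We select a term in five steps.

**1. Keep the part independent of $m_h$ and the $m'$.**

A diagram containing any of these particles gives a non-integer or negative power of the heaviest such mass. All these diagrams drop out. In particular, the neutral quark and neutrino lines keep their reference components and emit no $W$.

**2. Keep the highest power of $M_W$, with no loop at that scale.**

A $W$ exchange scales as $g^2/M_W^2\propto M_W^0$. The $Z$ couples to a fermion in proportion to

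$$\frac{M_Z^2\,(T_3-Q_{\rm em})+M_W^2\,Q_{\rm em}}{vM_Z}, \tag{5}$$

and the photon coupling also grows as $M_W^2$. Thus a $Z$ or photon ending on a charged fermion gives a factor $M_W^2$. It gives no such factor on a neutrino. Nor does it on a $W$ line, where an extra propagator compensates the coupling. A quartic $W$ vertex lowers the power.

A tree of type (c) contains at most one neutral boson, and trees of types (a) and (b) contain none. Let $n_0$ be the number of reference lines $\nu\bar\nu$. Each of them is odd and must absorb one end of a $Z$.

Any component contributing at this order has the reference value of $r$ and some $w'\ge w$. Its power of $M_W^2$ is therefore at most

$$2(r-w')-n_0\ \le\ z+\delta-n_0 .$$

We keep the terms that reach this maximum. They have $w'=w$ and contain $(z+\delta)/2$ neutral bosons. Apart from the $n_0$ ends just mentioned, these bosons end on charged fermions and couple to $Q_{\rm em}$. Each $W$ is a Fermi interaction between two charged lines.

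By (P) and step 1, the charged quark lines are precisely the reference ones. Each is joined to a lepton line.

**3. Keep the largest number of loops at the scale $M_Z$.**

At that scale only the $Z$, the photon and the neutrinos propagate. A loop is scaleless unless it contains a $Z$, or is a line $\nu\bar\nu$ on which a $Z$ ends. The maximum is therefore $(z+\delta)/2+n_0$.

It is reached only if every neutral boson is a $Z$ with momentum of order $M_Z$. Each neutral line, and each pair joined by a $W$, then becomes a separate integral in a soft $Z$ background.

**4. Keep terms polynomial in every $m_{d_k}$.**

Quark line $k$ contains a $d_k$ propagator. If $d_k$ were the heaviest fermion in its pair, we would obtain a non-integer or negative power of $m_{d_k}$. By Eq. (4), quark line $k$ must therefore be joined to a lepton line $j\ge k$. Starting from $k=w$ and descending, we find $j=k$ for all $k$.

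The remaining lepton lines are then neutral. By step 2, none of the reference lines $e\bar e$ has become $\nu\bar\nu$.

By (P), the only ambiguity left is to reverse the charges of all pairs at once. A line can carry either charge only if it is of type $Q\bar Q$ or $L\bar L$. For pair 1, the reversal is thus excluded by its field content, or else requires an up quark removed in step 1. Only the reference component survives.

**5. Fix the remaining scales.**

Each massive neutral line has its loop at its own mass. In pair $k$ we place one loop at $m_{u_k}$. The other loops are placed at $m_{e_k}$; there is one if the lepton line is external and two if it is closed. We keep the highest power of each $m_{e_k}$, and finally the lowest power of $M_Z$.

### D. Evaluation

All the integrals reduce to

$$T(\beta)=\int d^Dq\,\frac{(q^2)^\beta}{q^2+m^2}\ \propto\ m^{D+2\beta-2}\,\Gamma\!\left(\tfrac D2+\beta\right)\Gamma\!\left(1-\tfrac D2-\beta\right). \tag{6}$$

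Let $\beta=i-j\varepsilon$, with integers $i\ge-1$ and $j\ge0$. Then $T$ has a simple pole at $\varepsilon=0$, whose residue is $1/(j+1)$ times a nonzero factor independent of $j$. We need only the leading poles, so four-dimensional spinor algebra suffices.

**1. The charged pairs.**

Take the lepton line to be negative; the other case is the conjugate. The Fermi vertex is proportional to $(\bar e\bar u)(\nu d)$, where parentheses denote spinor contraction. The $e$ propagator joining it to the operator is either *scalar*, $m_e/(q^2+m_e^2)$, or *vector*, $\sigma\!\cdot\!q/(q^2+m_e^2)$.

The factor $(\nu d)$, with its propagators, gives a function $Y(q)$. To lowest order in $m_d$, and up to nonzero constants:

| lepton line | operator contains $d^c$ | operator contains $\bar d$ |
|---|---|---|
| external | $m_d/q^2$ | $\sigma\!\cdot\!q/q^2$ |
| closed | $m_d\,\sigma\!\cdot\!q\,(q^2)^{-\varepsilon}/\varepsilon$ | $(q^2)^{1-\varepsilon}/\varepsilon$ |

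The second row is the massless one-loop bubble. Thus $Y$ is either a scalar $(q^2)^p$ with $p=-1$ or $1-\varepsilon$, or a vector $\sigma\!\cdot\!q\,(q^2)^p$ with $p=-1$ or $-\varepsilon$.

Expanding to the first nonvanishing order in the momentum of $\bar u$ and integrating over $q$ gives, up to signs:

| $e$ | $Y$ | coefficient | spinor structure |
|---|---|---|---|
| scalar | scalar | $m_eT(p)$ | $\bar u\otimes\epsilon$ |
| vector | vector | $T(p+1)/D$ | $\sigma^\mu\bar u\otimes\sigma_\mu$ |
| vector | scalar | $(2p/D)\,T(p)$ | $\sigma^\mu{\cal D}_\mu\bar u\otimes\epsilon$ |
| scalar | vector | $(1+2p/D)\,m_eT(p)$ | ${\cal D}_\mu\bar u\otimes\sigma^\mu$ |

Every coefficient has a nonzero pole. The derivative ${\cal D}_\mu$ is covariant because the soft $Z$ couples to the conserved electric charge. Other attachments of the $Z$ to the $e$ and $d$ propagators give lower powers of $m_e$.

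We are free to choose the Lorentz contraction of ${\cal O}$. In the first two rows we contract so as to leave $\bar u$, using a Fierz identity in the second. In the last two we contract so as to leave $\sigma^\mu{\cal D}_\mu\bar u\propto m_uu^c$. An external spinor $\chi$ remains as a factor, except in the last row, where it appears as $(u^c\chi)$.

Together with the up-type field of the operator, each pair has now become a neutral up quark line. That line is even if the pair is matched, and odd if it is mismatched.

**2. The neutral lines.**

A closed even line gives the tadpole $mT(0)$, which has a nonzero pole.

An odd line is a chiral current $J_\mu$ that absorbs one $Z$. It gives the vacuum polarization $(q^2\delta_{\mu\nu}-q_\mu q_\nu)\Pi$. Up to a nonzero constant, $\Pi=m^{-2\varepsilon}/\varepsilon$ for a massive line at lowest order in $M_Z$, and $\Pi=(q^2)^{-\varepsilon}/\varepsilon$ for a neutrino line.

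A matched external pair therefore leaves a multiple of $\chi$. A mismatched external pair can be contracted to leave $\bar\sigma\!\cdot\!J\,\chi$.

**3. The $Z$ exchanges.**

We must sum over all ways of joining the $z+\delta$ currents in twos. The constants attached to the individual currents are common to all terms. A link between two currents, $j$ of which are neutrino currents, gives

$$\left(1-\frac1D\right)\delta_{\mu\nu}\,T(2-j\varepsilon)\Big|_{m=M_Z}. \tag{7}$$

By Eq. (6), the residues for $j=0,1,2$ are in the ratio $1:\frac12:\frac13$. In particular, they have the same sign.

Contract each free current with one Euclidean unit vector $\xi$. Multiply each spinor $\bar\sigma\!\cdot\!J\,\chi$ by $\sigma\!\cdot\!\xi$, and contract the two external spinors with each other. Every way of joining the currents now gives the same constant times a positive multiple of $(\chi_1\chi_2)$.

The only case needing comment is a link between two external currents. It gives an additional factor $\sum_\mu\det(\sigma\!\cdot\!\xi\,\bar\sigma_\mu)=4$, which is also positive. The sum therefore cannot vanish. It does not depend on $\xi$, so averaging over $\xi$ defines a Lorentz invariant contraction of ${\cal O}$ with the same nonzero amplitude.

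**4. The renormalized mass.**

Each of the $\ell=n/2-1+r$ loops has supplied one pole. The selected term is thus $c(\varepsilon)\prod_m x_m^{k_m}$, where $x_m=(m/\mu)^{-2\varepsilon}$, $\sum_m k_m=\ell$, and $c$ has a pole of order exactly $\ell$.

For a fixed integer-power monomial, the renormalized amplitude is a polynomial of degree $\ell$ in the $x_m$. Counterterm diagrams have fewer loops and affect only terms of lower degree. Rewrite the polynomial in the variables $\tau_m=(x_m-1)/\varepsilon$, which tend to $-2\ln(m/\mu)$. Since the amplitude is finite, each coefficient has a finite limit.

The coefficient of $\prod_m\tau_m^{k_m}$ is $\varepsilon^\ell c(\varepsilon)$. Its limit is nonzero and does not depend on the counterterms. The mass therefore contains a nonzero leading logarithm, which completes the proof of Eq. (2).

### E. Operators with derivatives or field strengths

The lower bound extends to all $\Delta{\rm L}=2$, $\Delta{\rm B}=0$ operators. Count each covariant derivative as one dotted index on the field on which it acts, and define the parity of a line by its number of dotted indices. Treat each differentiated Higgs field and each field strength as an additional line with a single end. Components are again obtained by fixing all isospin indices, and the new lines are included in $w$, $z$ and $\delta$. If $b$ of the new lines are even and neutral, then

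$$\ell\ \ge\ \frac n2-1+\min\left[w+\frac{z+\delta+b}{2}\right]. \tag{8}$$

To see this, note that each new line supplies at least one boson leg. Any further boson leg of a differentiated field or field strength adds one to the number of legs. Merge its cluster with that of the field it came from, which reduces the number of clusters by at most one. The merged clusters are neutral and even, so the count of Sec. III A applies to them.

With $b_c/2$ moved outside the bracket in Eq. (3), the bracket gains a term $b_c/2$. It remains non-negative unless the cluster is a single even neutral boson line. Such a cluster contains at least one loop that has not yet been counted. This proves Eq. (8).

As a check, Eqs. (2) and (8) forbid a one-loop mass from ${\cal O}_{3a}$, ${\cal O}_8$ and $\bar{u^c}d^cL{\cal D}L$. These operators are indeed absent from the one-loop running of the neutrino mass operators [7]. We do not claim that Eq. (8) is always attained.

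## IV. Neutrinoless double beta decays and neutrino mass

A short-range $\beta\beta0\nu$ vertex contains two electrons, two up quarks and two down antiquarks. Every pairing of it has $w=2$ and $z=0$. This component therefore needs four loops if some pairing has $\delta=0$, and five otherwise. The four-loop case is the Schechter–Valle diagram [9].

If the two electrons have opposite chirality, one quark line is odd and the other even, so $\delta=0$. If the electrons have the same chirality but the two quarks of either type do not, the quark lines can be paired to match the electrons. Five loops are thus needed only for

$$(\bar{e^c}\,u\,d^c)^2,\qquad(\bar{e^c}\,\bar{u^c}\,\bar d)^2,\qquad(e\,\bar{u^c}d^c)^2,\qquad(e\,u\,\bar d)^2. \tag{9}$$

The first three are ${\cal O}_{36}$, ${\cal O}_{38}$ and ${\cal O}_{53}$. The last occurs as the only component of an operator at dimension 15.

For these four vertices, every four-loop diagram vanishes for all contractions and flavors. That the Schechter–Valle diagram can vanish for a particular chiral structure was noticed in Ref. [10]. Eq. (2) shows in addition that the five-loop mass is nonzero for generic flavors. We have not shown this for the first-generation entry alone.

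Among the $\beta\beta0\nu$ operators identified in Ref. [2], only ${\cal O}_{11b}$, ${\cal O}_{12a}$ and ${\cal O}_{14b}$ give a mass at two loops. All the others need three, four or five.

## V. Conclusions

We have classified the $\Delta{\rm L}=2$ operators without derivatives, at arbitrary dimension, by the order at which they generate a neutrino mass. The order depends only on the charges and parities of the fermion lines, through Eq. (2). The lower bound follows from charge conservation and Lorentz invariance. With at least $n/2$ generations it is attained by a leading logarithm, so no further selection rule is hidden in the sum over diagrams.

Two questions remain open. One is whether Eq. (2) holds with only three generations for every operator with eight or more fermions. The other is the exact order for operators with derivatives, for which we have only the bound (8).
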